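# Recursive Maximum Likelihood Estimation in Hidden Markov Models: Convergence for All Step-Size Exponents Above One Half

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recursive maximum likelihood estimation in analytically parameterized hidden Markov models whose log-likelihood may have non-isolated, degenerate stationary points. For step-sizes $n^{-a}$, convergence of the estimates to a single point was known for $a>3/4$, and for $a>2/3$ in stochastic gradient search with martingale noise. We prove it for $a>\max\{1/2,(m+3)/(4m)\}$, where $m\ge2$ is the number of finite moments of the score. This gives $a>5/8$ with no new hypothesis on the model, and the whole range $a\in(1/2,1]$ when $m=3$. The proof also covers martingale noise, and there a polynomial counterexample shows that the threshold is sharp. We also obtain improved convergence rates. The main tool is a pathwise energy inequality for rough perturbations of analytic gradient flows.

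**Index Terms.** Hidden Markov models, recursive identification, point-convergence, convergence rate, Łojasiewicz inequality, Lipschitz selections.

## I. Introduction

The parameters of a hidden Markov model can be estimated online by stochastic gradient ascent on the asymptotic log-likelihood. The stationary points of this function are generally neither isolated nor non-degenerate, so it is not clear that the estimates have a limit. Tadić [1] proved that the log-likelihood is analytic and deduced point-convergence from the Łojasiewicz inequality. For step-sizes $n^{-a}$, that result and its extension to general gradient search [2] require $a>3/4$.

For martingale noise, Dereich and Kassing [3] lowered the threshold to $2/3$. Qiu, Ma and Milzarek [4] treated momentum methods in the same range under bounded variance. It is suggested in [3] that $2/3$ cannot be lowered for the schemes considered there, whose drift need only be comparable to the gradient. The results we know for $1/2<a\le2/3$ either concern function values (e.g., [5]) or impose structure such as convexity or a countable stationary set [3].

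In this paper we pass the exponent $2/3$ and reach the whole Robbins–Monro range $a\in(1/2,1]$. We use more about an analytic function than its Łojasiewicz inequality: we construct Lipschitz vector fields adapted to its level sets, and show that rough noise cannot push a trajectory far against the gradient. The construction is inspired by Lipschitz stratifications [8] and their non-archimedean treatment [9]. Stratifications were applied to deterministic subgradient methods in [6], [7].

Section II states the main results. Section III gives examples and discusses sharpness. Sections IV and V contain the proofs.

## II. Main Results

We work in the setting of [1]. The process $\{(X_n,Y_n)\}$ is a hidden Markov model with states $1,\dots,N_x$ and observation laws $\nu(dy|i)$. Candidate models have transition probabilities $p_\theta(i|j)$ and observation densities $q_\theta(y|i)$, where $\theta$ lies in an open set $\Theta\subset\mathbb R^d$. The asymptotic log-likelihood is denoted by $f(\theta)$. Let $\mathcal P$ be the probability simplex in $\mathbb R^{N_x}$, let $e=[1\cdots1]^T$, and put $R_\theta(y)=[q_\theta(y|i)p_\theta(i|j)]_{i,j}$ and

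$$\phi_\theta(u,y)=\log(e^TR_\theta(y)u),\qquad G_\theta(u,y)=\frac{R_\theta(y)u}{e^TR_\theta(y)u},$$

$$F_\theta(u,V,y)=\nabla_\theta\phi_\theta+V\nabla_u\phi_\theta,\qquad H_\theta(u,V,y)=\nabla_\theta G_\theta+V\nabla_uG_\theta .$$

The algorithm is

$$\theta_{n+1}=\theta_n+\alpha_nF_{\theta_n}(U_n,V_n,Y_{n+1}),$$

$$U_{n+1}=G_{\theta_{n+1}}(U_n,Y_{n+1}),\qquad V_{n+1}=H_{\theta_{n+1}}(U_n,V_n,Y_{n+1}).$$

Here $U_0\in\mathcal P$, and $(\theta_0,U_0,V_0)$ is independent of $\{(X_n,Y_n)\}$. Let $\gamma_n=1+\sum_{k<n}\alpha_k$, and let $\Lambda$ be the event that $\{\theta_n\}$ stays in a compact subset of $\Theta$.

**Assumption 1.** $\alpha_n>0$, $\alpha_n\to0$, $\sum\alpha_n=\infty$ and $\sup_n|\alpha_{n+1}^{-1}-\alpha_n^{-1}|<\infty$.

**Assumption 2.** $\{X_n\}$ is geometrically ergodic.

**Assumption 3.** There is $s_\theta(y|i)\ge0$ such that, for each compact $Q\subset\Theta$ and some $\varepsilon_Q>0$, we have $\varepsilon_Qs_\theta(y|i)\le R_\theta(y)_{ij}\le\varepsilon_Q^{-1}s_\theta(y|i)$ for all $\theta\in Q$ and all $i,j,y$.

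**Assumption 4.** For each compact $Q\subset\Theta$, the functions $\phi$ and $G$ extend analytically in $(\theta,u)$ to a complex neighborhood of $Q\times\mathcal P$ that does not depend on $y$. There $G$ is uniformly bounded and $|\phi|\le\psi_Q(y)$, where $\psi_Q$ is square-integrable under every $\nu(\cdot|i)$.

**Assumption 5.** There is $m\ge2$ such that $\int\chi_Q^m\,d\nu(\cdot|i)<\infty$ for all $i$ and all compact $Q\subset\Theta$, where

$$\chi_Q(y)=1+\sup_{\theta\in Q,\,u\in\mathcal P}\|\nabla_{(\theta,u)}\phi_\theta(u,y)\|.$$

Assumptions 2–4 are those of [1]. By Cauchy's inequality, Assumption 4 implies Assumption 5 with $m=2$. By [1, Theorem 1], $f$ is analytic, and each $\theta$ has an exponent $\mu_\theta\in(1,2]$ such that $|f-f(\theta)|\le C\|\nabla f\|^{\mu_\theta}$ near $\theta$.

**Theorem 1 (Convergence).** *Let Assumptions 1–5 hold, and let $\alpha_n=O(\gamma_n^{-b})$ for some*

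$$b>\max\Big\{1,\frac{m+3}{3(m-1)}\Big\}.$$

*Then, w.p.1 on $\Lambda$, the limit $\hat\theta=\lim\theta_n$ exists and $\nabla f(\hat\theta)=0$. In particular, this holds for $\alpha_n=c(n+1)^{-a}$ whenever*

$$\max\Big\{\frac12,\frac{m+3}{4m}\Big\}<a\le1 .$$

To state the rates, put

$$\eta_*=\frac{b(m-1)-1}{m},\qquad p_*=\min\Big\{b,\;3\eta_*,\;2\eta_*+\frac1m\Big\}.$$

The hypothesis on $b$ gives $p_*>1$. Moreover, $p_*=b$ if $m\ge3$, and $2\eta_*\ge b$ if $m\ge4$. Lemma 6 below attaches to each $\theta$ an exponent $\kappa_\theta\in(0,1/2]$. It depends only on $f$ near $\theta$, and it equals $1/2$ if $\mu_\theta=2$. We read $1/0$ as $\infty$.

**Theorem 2 (Convergence Rate).** *Under the conditions of Theorem 1, the following holds w.p.1 on $\Lambda$. For every $p<\min\{p_*,1/(1-2\kappa_{\hat\theta})\}$,*

$$\|\theta_n-\hat\theta\|=O\big(\gamma_n^{-(p-1)/2}\big).$$

*If also $p<2\eta_*$, then $|f(\theta_n)-f(\hat\theta)|+\|\nabla f(\theta_n)\|^2=O(\gamma_n^{-p})$.*

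The last theorem keeps the form of the step-size condition in [1].

**Theorem 3 (Second Moments).** *Let Assumptions 1–4 hold, and let $\sum\alpha_n^2\gamma_n^{2r}<\infty$ for some $r>1/3$. Then, w.p.1 on $\Lambda$, $\theta_n$ converges to a stationary point $\hat\theta$. With $\hat\mu=\mu_{\hat\theta}$, we have $\|\theta_n-\hat\theta\|=O(\gamma_n^{-s})$ for every*

$$s<\min\Big\{r,\;\frac{3r-1}{2},\;\frac{\hat\mu-1}{2-\hat\mu}\Big\}.$$

In [1], $r>1$ is required, and the exponent obtained is $\min\{r-1,(\hat\mu r-1)/2,(\hat\mu-1)/(2-\hat\mu)\}$. Theorem 3 lowers the requirement to $r>1/3$. For $r>1$, it replaces the first two terms of that minimum by $r$.

*Remark.* The proofs use the model only through the analyticity of $f$ and Lemma 1. Hence all three theorems also hold for

$$\theta_{n+1}=\theta_n+\alpha_n(\nabla f(\theta_n)+\xi_n),\qquad E(\xi_n|\mathcal F_n)=0,\qquad E(\|\xi_n\|^m|\mathcal F_n)\le C, \tag{1}$$

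with any analytic $f$.

## III. Examples

### A. Standard Observation Models

Assumptions 3 and 4 are verified in [1, Propositions 1–4] for four classes: finite observation spaces, compactly supported observations, mixtures of known densities, and Gaussian observations with distinct variances.

**Proposition 1.** *In the first three classes, Assumption 5 holds for every $m$. In the Gaussian class, it holds with $m=3$ if the observations have finite sixth moments.*

Thus, in all these cases, the algorithm is point-convergent on $\Lambda$ for every $a\in(1/2,1]$.

### B. Sharpness of the Rates

Let $\alpha_n=c(n+1)^{-a}$ with $1/2<a<1$. Then $b=a/(1-a)$, and the supremum of admissible $r$ is $(b-1)/2$. The corresponding rate is $\gamma_n^{-(b-1)/2}\asymp n^{1/2-a}$. It is the noise-induced term in Theorem 2 when $m\ge3$, and in Theorem 3 when $a>3/4$.

**Proposition 2.** *For small $c$, there is a finite-alphabet model with $\hat\mu=2$ and $P(\Lambda)>0$ such that $\limsup n^{a-1/2}|\theta_n-\hat\theta|=\infty$ w.p.1 on $\Lambda$. There are also models with $\hat\mu<2$ and $|\theta_n-\hat\theta|\asymp\gamma_n^{-(\hat\mu-1)/(2-\hat\mu)}$.*

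So for $a>3/4$, the exponent in Theorem 3 cannot be improved.

### C. Sharpness of the Step-Size Threshold

**Proposition 3.** *Let $2\le m<3$, $1/2<a<(m+3)/(4m)$ and $\alpha_n=n^{-a}$. There are a polynomial $f$ on $\mathbb R^4$ and a recursion (1), started at some index $n_0$, which with positive probability is bounded and does not converge.*

For martingale noise, the threshold in Theorem 1 is therefore sharp, and three moments are exactly what the whole range requires. The noise in Proposition 3 is not generated by a hidden Markov model. We do not know whether the threshold for $m<3$ is also sharp within that smaller class.

## IV. Proof of Main Results

Throughout, $g=-f$, $|\cdot|$ is the Euclidean norm, and $\langle\tau\rangle=\max\{1,\tau\}$. We write $\operatorname{osc}(y;I)$ for the diameter of $y(I)$ and $\operatorname{Var}(y;I)$ for the total variation of $y$ on $I$.

The set $Q\subset\Theta$ is a finite union of closed cubes. We alter $g$ outside a neighborhood of $Q$ so that it is $C^3$ on $\mathbb R^d$ with bounded derivatives. A *trajectory* is a locally absolutely continuous map $x$ from a half-line into a compact subset of the interior of $Q$. Its *noise* is

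$$M(t)=x(t)+\int^t\nabla g(x(u))\,du .$$

### A. Decomposition of the Algorithm

The event $\Lambda$ is covered by countably many events $\Lambda_0=\{\theta_n\in Q_0\text{ for all }n,\ \|V_0\|\le C_0\}$ with $Q_0$ compact. Fix one of them, and take $Q$ with $Q_0$ in its interior. Let $x$ be the piecewise linear path with $x(\gamma_n)=\theta_n$. Let $\mathcal F_n$ be generated by the initial condition and $(X_k,Y_k)_{k\le n}$. Put $\chi_n=\chi_{Q_0}(Y_{n+1})$, so that $E(\chi_n^m|\mathcal F_n)\le C$.

All three theorems have $\sum\alpha_n^2<\infty$. Hence $\alpha_n\chi_n\to0$ w.p.1, and the bounds below show that $x$ is eventually a trajectory on $\Lambda_0$.

**Lemma 1.** *There are martingale differences $\xi_n$ with $|\xi_n|\le C\chi_n$ such that $M=M_1+M_2+M_3$ on $\Lambda_0$, where:*

- *$M_1$ linearly interpolates $\sum_{k<n}\alpha_k\xi_k$ at the times $\gamma_n$;*
- *$M_2$ linearly interpolates a sequence that is $O(\alpha_n)$;*
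- *$\operatorname{Var}(M_3;[\gamma_n,\gamma_{n+1}])\le C_\lambda\alpha_n^{1+\lambda}(\chi_{n-1}+\chi_n)$ for every $\lambda\in(0,1)$.*

*Proof.* We use the Poisson equation, as in [16] and [1]. Put $W_{n+1}=(X_{n+1},Y_{n+1},U_n,V_n)$, and write $F_n=F(\theta_n,W_{n+1})$ for the update direction. Given $\mathcal F_n$, the law of $W_{n+1}$ is $P_{\theta_n}(W_n,\cdot)$, where $P_\theta$ is the transition kernel with the parameter frozen at $\theta$.

By [1, Lemma 3], $\|V_n\|\le C(1+\|V_0\|)$ while the iterates stay in $Q_0$. Thus $|F_n|\le C\chi_n$. By [1, Lemmas 5 and 6], for bounded $V$, $\theta,\theta'\in Q_0$, $k\ge1$ and some $\varepsilon\in(0,1)$,

$$|P^kF(\theta,w)-\nabla f(\theta)|\le C\varepsilon^k,\qquad |P^kF(\theta,w)-P^kF(\theta',w)|\le C|\theta-\theta'|.$$

Hence $\Psi=\sum_{k\ge1}(P^kF-\nabla f)$ is bounded, and it is $\lambda$-Hölder in $\theta$ for each $\lambda<1$.

Let $\xi_n=F_n-\nabla f(\theta_n)+\Psi(\theta_n,W_{n+1})-\Psi(\theta_n,W_n)$ if $\theta_0,\dots,\theta_n\in Q_0$ and $\|V_0\|\le C_0$. Otherwise let $\xi_n=0$. Then $E(\xi_n|\mathcal F_n)=0$. With $e_n=\alpha_{n-1}\Psi(\theta_{n-1},W_n)$, we have on $\Lambda_0$

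$$\alpha_n(F_n-\nabla f(\theta_n))=\alpha_n\xi_n+e_n-e_{n+1}+\big(\alpha_n\Psi(\theta_n,W_n)-e_n\big).$$

Assumption 1 gives $|\alpha_n-\alpha_{n-1}|=O(\alpha_n^2)$, so the last bracket is $O(\alpha_n^{1+\lambda}\chi_{n-1})$. Replacing $\nabla f(\theta_n)$ by $\nabla f(x(u))$ within a step contributes variation $O(\alpha_n^2\chi_n)$. We put these two terms into $M_3$. ∎

Define $\Omega_\tau(y;T)$ as the supremum of $\sum_I\operatorname{osc}(y;I)^2$ over families of non-overlapping intervals $I\subset[T,\infty)$ of length $\tau$.

**Lemma 2.** *The following holds w.p.1 on $\Lambda_0$.*

*(i) Under the conditions of Theorem 3, for each $\rho<r$ we have $\Omega_\tau(M;T)=O(T^{-2\rho})$ uniformly in $1\le\tau\le T$.*

*(ii) Under the conditions of Theorem 1, let $1<p<p_*$, $0<\eta<\eta_*$ and $\eta\le p/2$. Then $M=M_0+B$, where for $s\le t\le2s$,*

$$|M_0(t)-M_0(s)|^2\le Cs^{-p}\langle t-s\rangle,\qquad \operatorname{Var}(B;[s,t])\le C\big(s^{-\eta}+s^{-(p+1)/2}(t-s)\big). \tag{2}$$

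*Proof.* (i) Up to constant factors, it suffices to take $T$ and $\tau$ to be powers of two and to use the intervals $[T+k\tau,T+(k+1)\tau]$. By Doob's inequality, the sum for $M_1$ has expectation at most $C\sum_{\gamma_{n+1}\ge T}\alpha_n^2\le CT^{-2r}$. There are $O(\log T)$ values of $\tau$, so the Borel–Cantelli lemma gives the claim for $M_1$. The sum for $M_2$ obeys the same bound deterministically.

For $\lambda=(2+r)/(2+2r)$, the weighted arithmetic–geometric mean inequality gives $\alpha_n^{1+\lambda}\gamma_n^r\le\alpha_n^2\gamma_n^{2r}+\alpha_n\gamma_n^{-2}$. The right side is summable. Hence $\operatorname{Var}(M_3;[T,\infty))=O(T^{-r})$ w.p.1.

(ii) Take $p<p'<p_*$, $\eta<\eta'<\eta_*$, and $\lambda<1$ with $b\lambda\ge(p'+1)/2$. Let $A_n=\{\alpha_n\chi_n>\gamma_n^{-p'/2}\}$. Let $M_0$ be $M_2$ plus the interpolation of the martingale with increments

$$\alpha_n\big(\xi_n1_{A_n^c}-E(\xi_n1_{A_n^c}|\mathcal F_n)\big).$$

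On a window of integer length $\tau$ in $[T,4T]$, these increments are $O(T^{-p'/2})$ and their total conditional variance is $O(\tau T^{-b})$. By Freedman's inequality [17], the oscillation on the window exceeds $T^{-p/2}\sqrt\tau$ with probability at most $C\exp(-cT^{(p'-p)/2})$. A union bound over the $O(T^2)$ windows with integer endpoints, and over dyadic $T$, gives the first estimate.

Put $J_n=\alpha_n\chi_n(1_{A_n}+\alpha_n^\lambda)$. The variation of $B=M-M_0$ in step $n$ is at most $C(J_{n-1}+J_n+E(J_n|\mathcal F_n))$. Since $p'<2\eta_*+1/m$,

$$E(J_n|\mathcal F_n)\le C\big(\alpha_n^m\gamma_n^{p'(m-1)/2}+\alpha_n^{1+\lambda}\big)\le C\alpha_n\gamma_n^{-(p'+1)/2}.$$

Also $\sum\alpha_n^m\gamma_n^{m\eta'}<\infty$, so eventually $J_n\le\gamma_n^{-\eta'}$. We may therefore truncate $J_n$ at this level.

For $0\le J\le h$ we have $Ee^{J/h}\le\exp(2EJ/h)$. Applying this conditionally, the sum of the truncated $J_n$ over a window exceeds $C\tau T^{-(p'+1)/2}+T^{-\eta}$ with probability at most $\exp(-cT^{\eta'-\eta})$. The same union bound gives the second estimate. ∎

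### B. Time Averaging

For each value $c$, the Łojasiewicz inequality and compactness give $\delta>0$ and $\mu\in(1,2]$ such that

$$|g-c|\le C|\nabla g|^\mu\quad\text{on }Q\cap\{|g-c|\le\delta\}.$$

**Lemma 3.** *Let $1<p<\mu/(2-\mu)$. Let $y:[T,\infty)\to Q$ satisfy $y'=-\nabla g(y)+u$, $|g(y)-c|\le\delta$ and $g(y(t))\to c$. Then*

$$\int_{2T}^\infty\big(|y'|^2+|\nabla g(y)|^2\big)\le C\Big(\int_T^\infty|u|^2+T^{-p}\Big).$$

*Proof.* Decrease $\mu$ so that $p=\mu/(2-\mu)$. Put $U=\int_T^\infty|u|^2$, which we may assume finite, and $I(t)=\int_t^\infty(|y'|^2+|\nabla g(y)|^2)$. We have

$$2\,\tfrac{d}{dt}g(y)=|u|^2-|y'|^2-|\nabla g(y)|^2. \tag{3}$$

It follows that $I\le2(g(y)-c)+U\le C(-I')^{\mu/2}+U$. While $I\ge2U$, this gives $I'\le-c_1I^{2/\mu}$ with $c_1>0$. Integrating over $[T,2T]$ proves the claim. ∎

*Proof of Theorem 3.* We use repeatedly the bound $\int_T^\infty\operatorname{osc}(y;[t,t+\tau])^2dt\le\tau\,\Omega_\tau(y;T)$.

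First put $y(t)=x(t)-M(t)+\int_0^1M(t+v)\,dv$. Then $y'=-\nabla g(y)+u$, and both $|u(t)|$ and $|y(t)-x(t)|$ are at most $C\operatorname{osc}(M;[t,t+1])$. By Lemma 2(i), $u$ is square-integrable. By (3), $g(y(t))$ has a limit $c$, and so does $g(x(t))$. Take $\mu$ for this $c$.

Let $0<s<\min\{r,(3r-1)/2,(\mu-1)/(2-\mu)\}$ and $p=2s+1$. Choose $\rho<r$ with $\max\{s,p/3\}<\rho\le p/2$. For large $T$, put

$$h=T^{-\rho},\qquad N=T^{(p-2\rho)/k_0},\qquad \tau_k=N^k\quad(0\le k\le k_0).$$

Then $1\le\tau_k\le T$ and $h^2/\tau_{k_0}=T^{-p}$. Fix the integer $k_0$ so large that $N\tau_{k_0}h\le1$ and $Nh^2\le T^{-2s}$. We prove by induction on $k$ that

$$\Omega_{\tau_k}(x;2^{k+1}T)\le CNh^2. \tag{4}$$

For $k=0$, this follows from Lemma 3 applied to $y$.

Assume (4). Write $\tau=\tau_k$ and $x_\tau(t)=\tau^{-1}\int_t^{t+\tau}x$. Expand $\nabla g$ around $x_\tau(t)$. The linear term averages to zero, so $x_\tau'=-\nabla g(x_\tau)+u_\tau$ with

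$$|u_\tau(t)|\le\tau^{-1}|M(t+\tau)-M(t)|+C\operatorname{osc}(x;[t,t+\tau])^2 .$$

Hence

$$\int_{2^{k+1}T}^\infty|u_\tau|^2\le C\big(h^2/\tau+\tau N^2h^4\big)\le Ch^2/\tau .$$

By (4), $x_\tau-x$ is uniformly small and tends to zero. Lemma 3 therefore applies and gives

$$\int_{2^{k+2}T}^\infty|x_\tau'|^2\le Ch^2/\tau. \tag{5}$$

For any interval $I$,

$$\operatorname{osc}(x;I)\le|I|^{1/2}\Big(\int_I|x_\tau'|^2\Big)^{1/2}+2\sup_{t\in I}\operatorname{osc}(x;[t,t+\tau]). \tag{6}$$

Square (6) and sum over non-overlapping intervals of length $N\tau$. The first terms contribute $CNh^2$ by (5). Treating alternate intervals separately bounds the second terms by $C\Omega_\tau(x;2^{k+1}T)$. This proves (4) for $k+1$.

Finally take $k=k_0$ and $I=[2^{k_0+2}T,2^{k_0+3}T]$ in (6). We get $\operatorname{osc}(x;I)\le C(T^{(1-p)/2}+\sqrt N\,h)\le CT^{-s}$. Summation over dyadic $T$ shows that $x(t)$ converges at rate $t^{-s}$. The limit is stationary because $\int|\nabla g(y)|^2<\infty$. Repeating the argument with a small cube around $\hat\theta$ in place of $Q$ replaces $\mu$ by $\hat\mu$. ∎

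### C. Lipschitz Vector Fields

*Definable* means definable in the o-minimal structure $\mathbb R_{\rm an}$, that is, globally subanalytic. The restrictions of $g$ and $\nabla g$ to $Q$ are definable. We use $C^1$ cell decomposition, uniform finiteness, definable choice, and Puiseux expansions of one-variable definable germs [12]. We also use the following three theorems.

- **Preparation [13].** For each member $\varphi$ of a definable family of functions of one variable, the domain splits into boundedly many points and intervals. On each interval, $\varphi(s)=A|s-s_0|^\beta U(s)$. Here $\beta$ lies in a fixed finite set, and $U$ belongs to a definable family with values in $[1/2,3/2]$.
- **Marker–Steinhorn [11].** The set of real points of a set definable in an elementary extension of $\mathbb R_{\rm an}$ is definable.
- **Lipschitz selection [10, Theorem 1.1].** Assign a nonempty compact convex subset of $\mathbb R^d$ to each point of a metric space. If every subset of at most $2^d$ points admits a $K$-Lipschitz selection, then the whole space admits a $C_dK$-Lipschitz selection.

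**Lemma 4.** *For a definable family of functions $\varphi$ of one variable, there is $C$ such that $\{s:|\varphi'(s)|>K|\varphi(s)|\}$ has measure at most $C/K$, for all $\varphi$ and all $K>0$.*

*Proof.* Refine the preparation so that $U$ is $C^1$ and monotone on each interval. If $A=0$, the interval contributes nothing. Otherwise $\varphi'/\varphi=\beta/(s-s_0)+U'/U$. The first term exceeds $K/2$ in modulus on a set of measure at most $4|\beta|/K$. The second does so on a set of measure at most $2(\log3)/K$, because $\int|U'/U|\le\log3$. ∎

For $\pi=(x_0,\delta,E)$ with $x_0\in Q$ and $\delta,E>0$, put

$$Q_\pi=(Q-x_0)/\delta,\qquad g_\pi(y)=\big(g(x_0+\delta y)-g(x_0)\big)/E .$$

Fix a sequence $\pi_j$ and a non-principal ultrafilter on the indices. "For most $j$" means for a set of indices in the ultrafilter.

**Lemma 5.** *There is a finite partition of $\mathbb R^{d+1}$ into embedded $C^1$ manifolds $S$ with the following property. For each $z=(y_0,c)\in S$ and $(v_0,w)\in T_zS$, there is $K$ such that, for most $j$, some $K$-Lipschitz map $v_j:Q_{\pi_j}\to\mathbb R^d$ satisfies*

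$$|v_j(y)-v_0|\le K|y-y_0|,\qquad |v_j(y)\cdot\nabla g_{\pi_j}(y)-w|\le K|g_{\pi_j}(y)-c|\qquad(y\in Q_{\pi_j}).$$

*Proof.* Say that $(v_0,w)$ is *$K$-admissible at $z$ for $\pi$* if, for all $y_1,\dots,y_{2^d}\in Q_\pi$, there are vectors $v_1,\dots,v_{2^d}$ with

$$|v_i-v_l|\le K|y_i-y_l|\quad(i,l\ge0),\qquad |v_i\cdot\nabla g_\pi(y_i)-w|\le K|g_\pi(y_i)-c|\quad(i\ge1).$$

This is a definable condition. Let $\mathcal A(z)$ be the set of vectors that, for some $K$, are $K$-admissible at $z$ for most $\pi_j$. It is a linear space. By the Marker–Steinhorn theorem applied to the ultrapower, it depends definably on $z$. By the selection theorem, it suffices to find a partition with $T_zS\subset\mathcal A(z)$.

*Claim.* If $z(s)=(y_0(s),c(s))$ is a definable $C^1$ curve, then $z'(s)\in\mathcal A(z(s))$ for all but finitely many $s$.

Otherwise the inclusion fails throughout an interval $I$. Let $I_{\pi,K}$ be the set of $s\in I$ at which $z'(s)$ is not $K$-admissible for $\pi$. It has at most $k$ connected components, with $k$ independent of $\pi$ and $K$. On $I_{\pi,K}$, choose points $y_i(s)$ witnessing the failure, definably in $(s,\pi,K)$.

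Wherever these points are differentiable in $s$, the vectors $v_i=y_i'(s)$ must violate one of the inequalities. Thus $|\varphi'(s)|>K|\varphi(s)|$, where $\varphi$ is either a coordinate of some $y_i-y_l$ or one of the functions $g_\pi(y_i)-c$. By Lemma 4, $I_{\pi,K}$ has measure at most $C/K$, uniformly in $\pi$.

Fix $k+1$ distinct points of $I$, and take $K$ so large that their mutual distances exceed $C/K$. For most $j$, all these points lie in $I_{\pi_j,K}$. Two of them lie in the same component, which contradicts the measure bound. This proves the claim.

Now let $S$ be a definable $C^1$ cell. The set $S'=\{z\in S:T_zS\not\subset\mathcal A(z)\}$ has smaller dimension than $S$. If it did not, some coordinate vector field of a chart of $S$ would lie outside $\mathcal A(z)$ on an open subset, and a coordinate segment there would contradict the claim. Keep $S\setminus\overline{S'}$ as a member of the partition, and decompose $S\cap\overline{S'}$ into cells. Starting from $\mathbb R^{d+1}$, this procedure terminates. ∎

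**Lemma 6.** *For each value $c$, there are $\kappa\in(0,1/2]$ and $C$ with the following property. For all small $t>0$, the set $Q(t)=\{x\in Q:t/2\le g(x)-c\le2t\}$ carries a $C$-Lipschitz field $v$ with*

$$v\cdot\nabla g\ge t,\qquad |v|\le Ct^\kappa .$$

*If the Łojasiewicz inequality at level $c$ holds with $\mu=2$, one may take $\kappa=1/2$.*

*Proof.* For $x_1,\dots,x_{2^d}\in Q(t)$, minimize $\max|v_i|$ subject to $v_i\cdot\nabla g(x_i)\ge t$ and $|v_i-v_l|\le K|x_i-x_l|$. The minimum is $\infty$ if there is no solution. Let $\omega(t,K)$ be the supremum of these minima over all tuples, and let it be $0$ if $Q(t)$ is empty.

Suppose that $\omega(t,K)$ does not tend to $0$ as $t\to0$, for any $K$. By definable choice, there are then tuples $x_i(t,K)$ whose minima, for each fixed $K$, stay away from $0$ for small $t$. Put $v_i=4t\,\partial_tx_i$. For fixed $K$, Puiseux expansions give $v_i\to0$ and $v_i\cdot\nabla g(x_i)\ge t$ for small $t$.

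So the Lipschitz constraint must fail for all small $t$. At every point of a small interval $[t,2t]$, some coordinate $\varphi$ of some $x_i-x_l$ therefore satisfies $|\varphi'|>K|\varphi|/(8t)$. Lemma 4 gives $t\le Ct/K$ with $C$ independent of $K$. This is false for large $K$.

Hence $\omega(t,K)\to0$ for some $K$. Being definable, it is $O(t^\kappa)$ for some $\kappa\in(0,1/2]$. Apply the selection theorem to the sets $\{v:|v|\le Ct^\kappa,\ v\cdot\nabla g(x)\ge t\}$.

If $\mu=2$, take $v=t\nabla g/|\nabla g|^2$. Then $|v|\le C\sqrt t$, and

$$|v(x)-v(x')|=\frac{t\,|\nabla g(x)-\nabla g(x')|}{|\nabla g(x)|\,|\nabla g(x')|}\le C|x-x'|. \qquad ∎$$

We define $\kappa_\theta$ as the exponent given by Lemma 6 for $c=g(\theta)$ and a small cube centered at $\theta$.

### D. The Energy Inequality

Rescaling $g$ and time, we may assume that $\nabla g$ is $\frac1{10}$-Lipschitz. Fix $\varepsilon\in(0,1)$. Consider a piece of a trajectory, between two integer times, on which

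$$|M(t)-M(s)|\le\sigma\langle t-s\rangle^{(1+\varepsilon)/2},\qquad\sigma>0 .$$

Write $x_k=x(k)$ and $c_k=g(x_k)$. Let $\Gamma$ be the least number $\ge1$ such that, for all integers $k<l$ in the piece,

$$c_l-c_k+\frac{|x_l-x_k|^2}{2(l-k)}\le\Gamma\sigma^2(l-k)^\varepsilon. \tag{7}$$

The aim is to bound $\Gamma$ independently of the trajectory.

We begin with a single step. Put $a_k=\nabla g(x_k)$ and $o_k=\sup_{[k,k+1]}|x-x_k|$. Then $o_k\le\frac{10}9(|a_k|+\sigma)$, and $|x_{k+1}-x_k+a_k|\le o_k/10+\sigma$. Taylor's formula gives

$$c_{k+1}-c_k+\tfrac12|x_{k+1}-x_k|^2\le-\tfrac12|a_k|^2+\tfrac12\big(\tfrac{o_k}{10}+\sigma\big)^2+\tfrac1{20}o_k^2\le-\tfrac13|a_k|^2+2\sigma^2. \tag{8}$$

**Lemma 7.** *Let $n=l-k$ and $D=(c_k-c_l)_++\Gamma\sigma^2n^\varepsilon$. For $t\in[k,l]$,*

$$|g(x(t))-c_k|+|\nabla g(x(t))|^2+|x(t)-x_k|^2/n\le CD. \tag{9}$$

*If $v$ is $K$-Lipschitz on $x([k,l])$, then*

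$$\Big|\int_k^lv(x)\cdot\nabla g(x)\,dt+v(x_k)\cdot\big(x_l-x_k-M(l)+M(k)\big)\Big|\le CKnD. \tag{10}$$

*The constants do not depend on $\Gamma$, $\sigma$ or the trajectory.*

*Proof.* For integers $i\in[k,l]$, (7) gives $|c_i-c_k|\le D$ and $|x_i-x_k|^2\le4nD$. For $i<l$, (8) then gives $|a_i|^2+o_i^2\le CD$. This proves (9).

Put $y=x-M$, so that $y'=-\nabla g(x)$. Replacing $v(x(t))$ by $v(x_i)$ on each $[i,i+1]$ changes the integral by at most $CKnD$. It remains to compare $\sum_iv(x_i)\cdot(y_{i+1}-y_i)$ with $v(x_k)\cdot(y_l-y_k)$.

We use Young's dyadic argument [14]. Bisect $[k,l]$ repeatedly at integers, keeping intervals of length one, until all intervals have length one. At level $j$ this gives a partition into at most $2^j$ intervals, each of length at most $2^{1-j}n$. Splitting $[i,i'']$ at $i'$ changes the Riemann sum by

$$(v(x_{i'})-v(x_i))\cdot(y_{i''}-y_{i'}).$$

The total change is therefore at most $CK\sum_j\sum_I(|\Delta_Ix|^2+|\Delta_IM|^2)$, where $I$ runs over the partition at level $j$ and $\Delta_I$ denotes the increment over $I$. Sum (7) over this partition. The values $c_i$ telescope, and we get

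$$\sum_I\big(|\Delta_Ix|^2+|\Delta_IM|^2\big)\le C\big(2^{-j}n(c_k-c_l)_++2^{-j\varepsilon}\Gamma\sigma^2n^{1+\varepsilon}\big).$$

The sum over $j$ is at most $CnD$. ∎

**Lemma 8 (Energy inequality).** *$\Gamma$ is bounded by a constant depending only on $g$, $Q$ and $\varepsilon$.*

*Proof.* Suppose that there are pieces, indexed by $j$, with $\Gamma_j\to\infty$. Shift time so that (7) is an equality for $k=0$ and $l=n_j$. Summing (8) and using the Cauchy–Schwarz inequality gives $\Gamma_jn_j^\varepsilon\le2n_j$. Hence $n_j\to\infty$.

*Step 1: rescaling.* Omitting the index $j$ on the right-hand sides, put

$$E_j=\max\{\Gamma\sigma^2n^\varepsilon,\ |x_n-x_0|^2/n\},\qquad\delta_j=\sqrt{nE},\qquad\lambda_j=\Gamma\sigma^2n^\varepsilon/E .$$

Let $\pi_j=(x_0,\delta_j,E_j)$. For $s\in[0,1]$, let

$$\bar x_j(s)=(x_{\lfloor sn\rfloor}-x_0)/\delta,\qquad\bar c_j(s)=(c_{\lfloor sn\rfloor}-c_0)/E .$$

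We have $\bar c_j(1)\ge-1/2$. Then (7) gives $-3/2\le\bar c_j\le1$ and $|\bar x_j|^2\le5$. Let $\bar x,\bar c,\lambda$ be the pointwise limits along the ultrafilter, and put $z=(\bar x,\bar c)$. Then

$$\bar c(1)+\tfrac12|\bar x(1)|^2=\lambda,\qquad\max\{\lambda,|\bar x(1)|^2\}=1, \tag{11}$$

$$\bar c(t)-\bar c(s)+\frac{|\bar x(t)-\bar x(s)|^2}{2(t-s)}\le(t-s)^\varepsilon\qquad(s<t). \tag{12}$$

In particular, $\bar x$ is continuous.

Take the partition of Lemma 5 for the sequence $\pi_j$. Let $z(s)\in S$ and $(v_0,w)\in T_{z(s)}S$. Apply (10) on $[\lfloor sn\rfloor,\lfloor tn\rfloor]$ to the $K$-Lipschitz field $v(x)=\delta\,v_j((x-x_0)/\delta)$, and divide by $\delta^2=nE$.

The rescaled noise increment is at most $\Gamma_j^{-1/2}$, so it vanishes in the limit. Also $v_j(\bar x_j(s))\to v_0$. By Lemma 5 and (9), the rescaled integrand $v_j\cdot\nabla g_{\pi_j}$ differs from $w$ by at most $CKD/E+o(1)$. In the limit, for every $t>s$,

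$$\big|v_0\cdot(\bar x(t)-\bar x(s))+w(t-s)\big|\le CK(t-s)\big((\bar c(s)-\bar c(t))_++(t-s)^\varepsilon\big). \tag{13}$$

*Step 2: choice of a time.* Put $\zeta=\bar x(1)$. By (11), $\bar c(1)+|\zeta|^2=\lambda+|\zeta|^2/2\ge1/2$. Define

$$h(s)=\bar c(s)+2\zeta\cdot\bar x(s)-(|\zeta|^2+\tfrac14)s .$$

Then $h(0)=0$ and $h(1)\ge1/4$. By (12), $h(t)-h(s)$ is bounded above, for $t>s$, by a modulus of continuity evaluated at $t-s$.

For each $\ell\in(0,1/4)$, let $s_\ell=\sup\{s:h(s)\le\ell\}$. The one-sided bound shows that $s_\ell<1$ and $h(s_\ell)=\ell$, and that $h(t)\to\ell$ as $t\downarrow s_\ell$. Consequently $z(t)\to z(s_\ell)$ as $t\downarrow s_\ell$. By definition, $h(t)>\ell$ for all $t>s_\ell$.

There are uncountably many points $s_\ell$. Each of the finitely many sets $\{s:z(s)\in S\}$ has only countably many points that are isolated from the right. We can therefore choose $s=s_\ell$, a manifold $S$, and times $t_i\downarrow s$ such that $z(s)$ and all $z(t_i)$ lie in $S$.

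*Step 3: contradiction.* Write $\tau=t_i-s$ and $\Delta z=(\Delta x,\Delta c)=z(t_i)-z(s)$. Let $\Pi$ be the orthogonal projection onto $T=T_{z(s)}S$. Applying (13) to a basis of $T$, and using that $S$ is $C^1$, we get

$$\Pi(\Delta x,\tau)=o(\tau),\qquad\Delta z=\Pi\Delta z+o(|\Delta z|).$$

The first relation shows that $(0,1)\notin T$. The second then gives $|\Delta c|=O(|\Delta x|)$. Taking the scalar product of $\Delta z$ with $(\Delta x,\tau)$ yields

$$|\Delta x|^2+\tau\Delta c=o(|\Delta x|^2+\tau^2).$$

Therefore

$$\tau\big(h(t_i)-h(s)\big)=-|\Delta x-\tau\zeta|^2-\tfrac14\tau^2+o(|\Delta x|^2+\tau^2).$$

This is negative for large $i$, whereas $h(t_i)>h(s)$. ∎

We say that a trajectory has *noise exponent* $\varrho>0$ if $|M(t)-M(s)|^2\le Cs^{-\varrho}\langle t-s\rangle$ for all large $s\le t\le2s$.

**Lemma 9.** *If $x$ has noise exponent $\varrho$, then $g(x(t))$ has a limit $c$. Let $\kappa$ be given by Lemma 6 for this $c$, and let $0<p<\min\{\varrho,1/(1-2\kappa)\}$. Then*

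$$|g(x(t))-c|+|\nabla g(x(t))|^2=O(t^{-p}),$$

$$|x(t)-x(s)|^2=O(s^{-p}\langle t-s\rangle)\qquad(s\le t\le2s).$$

*Proof.* Take $\varepsilon<\varrho$, and apply Lemma 8 on $[T,2T]$, where $T$ is a power of two. Within this block, $c_k$ can increase by at most $E_T=CT^{\varepsilon-\varrho}$. These bounds are summable over $T$, so $c_k$ converges to some $c$. Now decrease $\varepsilon$ so that $E_T=o(T^{-p})$. Summing the possible later increases gives $c_k-c\ge-CT^{-p}$ on the block.

For the upper bound, let $n=\lceil T^{p(1-2\kappa)}\rceil$. Suppose that $t=c_k-c\ge T^{-p}$ and $k+n\le2T$. Let $D$ correspond to $[k,k+n]$.

If $D/t$ is sufficiently small, (9) keeps $x$ in $Q(t)$ on this interval. Then (10), with the field of Lemma 6, gives

$$nt\le Ct^\kappa\sqrt{nD}+CnD .$$

Since $n\ge t^{2\kappa-1}$, we obtain $t\le C\sqrt{tD}+CD$. So in all cases $D\ge\delta t$ for a fixed $\delta\in(0,1)$. As $E_T=o(t)$, it follows that $c_{k+n}-c\le(1-\delta/2)(c_k-c)$.

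The number of such windows in the block is at least a positive power of $T$. Hence $c_k-c\le T^{-p}$ somewhere in the block, and $c_{2T}-c\le T^{-p}+E_T$. Thus $|c_k-c|=O(k^{-p})$. The remaining assertions follow from (9). ∎

### E. Convergence and Convergence Rate

Lemma 9 applied directly would require four moments to reach $a>1/2$. We first spread the large jumps of the noise over longer times. The device is the Green function of the linearized equation, familiar from exponential dichotomies [15].

**Lemma 10.** *Let the noise of $x$ satisfy (2), with $\max\{p/3,(p-1)/2\}<\eta$. Let $0<\beta\le p-2\eta$, and suppose that*

$$\operatorname{osc}(x;[t-t^\beta,t+t^\beta])=O(t^{-\beta}).$$

*Then there is a trajectory $\tilde x$ with $|\tilde x(t)-x(t)|=O(t^{-\eta})$ and noise exponent $2\eta+\beta$.*

*Proof.* Note that $\beta<\min\{\eta,1\}$. Let $A_s=\nabla^2g(x(s))$, and let $\Pi_s$ be its spectral projection for the non-negative eigenvalues. Put

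$$\mathcal G_s(v)=\begin{cases}e^{-vA_s}\Pi_s,&v\ge0,\\-e^{-vA_s}(I-\Pi_s),&v<0.\end{cases}$$

This kernel has norm at most one and jumps by the identity at $v=0$. Elsewhere it satisfies $\mathcal G_s'=-A_s\mathcal G_s$. Let $k_s(v)=(1-|v|/s^\beta)_+$, and define

$$Z(t)=\int k_s(t-s)\,\mathcal G_s(t-s)\,B'(s)\,ds,\qquad\tilde x=x-Z .$$

Put $J(t)=\operatorname{Var}(B;[t-2t^\beta,t+2t^\beta])$. For large $t$, (2) gives $|Z(t)|\le J(t)=O(t^{-\eta})$.

On differentiating $Z$, the jump of the kernel produces $B'(t)$. This cancels the same term in $x'$. So $\tilde x'=-\nabla g(\tilde x)+M_0'+u$, where

$$u(t)=\int\big[k_s(t-s)(A_s-A_t)-k_s'(t-s)I\big]\mathcal G_s(t-s)B'(s)\,ds+O(|Z(t)|^2).$$

On the support of the integrand, $|A_s-A_t|$ and $|k_s'|$ are $O(t^{-\beta})$. Hence $|u(t)|\le Ct^{-\beta}J(t)$. This pointwise bound, and Fubini's theorem together with (2), give respectively

$$\int_s^t|u|\le Cs^{-\eta-\beta}(t-s),\qquad\int_s^t|u|\le C\big(s^{-\eta}+s^{-(p+1)/2}(t-s)\big)$$

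for $s\le t\le2s$. Combining the two bounds,

$$\Big(\int_s^t|u|\Big)^2\le C\big(s^{-2\eta-\beta}(t-s)+s^{-p-1}(t-s)^2\big)\le Cs^{-2\eta-\beta}(t-s).$$

Since $p\ge2\eta+\beta$, the part $M_0$ also has the required exponent. ∎

*Proof of Theorems 1 and 2.* Whenever (2) holds with $\eta\le p/2$, the path $x$ has noise exponent $2\eta$. By Lemmas 2(ii) and 9, $g(x(t))$ tends to some $c$ and $\nabla g(x(t))\to0$. Take $\kappa$ for this $c$. Choose

$$1<p<\min\{p_*,1/(1-2\kappa)\},\qquad\max\{p/3,(p-1)/2\}<\eta\le p/2,\qquad\eta<\eta_* .$$

This is possible by the definition of $p_*$.

Call $\beta\in[0,p-2\eta]$ *attainable* if some trajectory within $O(t^{-\eta})$ of $x$ has noise exponent $2\eta+\beta$. The value $0$ is attainable. Suppose that $\beta$ is attainable, and let $0<\beta'\le p-2\eta$ satisfy $3\beta'<2\eta+\beta$. Apply Lemma 9, with exponent $3\beta'$, to the trajectory attaining $\beta$. It gives

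$$\operatorname{osc}(x;[t-t^{\beta'},t+t^{\beta'}])=O(t^{-\beta'}+t^{-\eta})=O(t^{-\beta'}).$$

By Lemma 10, $\beta'$ is attainable.

The iterates of $\beta\mapsto(2\eta+\beta)/3$ increase to $\eta$, and $\eta>p-2\eta$. So $p-2\eta$ is attainable after finitely many steps. Lemma 9 now gives, for every $p'\in(1,p)$,

$$\operatorname{osc}(x;[t,2t])=O\big(t^{(1-p')/2}+t^{-\eta}\big)=O\big(t^{(1-p')/2}\big).$$

Summation over dyadic times shows that $x(t)$ converges at this rate, to a stationary point $\hat\theta$.

Repeating the argument in the cube defining $\kappa_{\hat\theta}$ gives the first assertion of Theorem 2. The second follows from Lemma 9 applied to $x$ itself, whose noise exponent $2\eta$ can be taken arbitrarily close to $\min\{p_*,2\eta_*\}$.

Finally, for $\alpha_n=c(n+1)^{-a}$ we can take $b=a/(1-a)$ if $a<1$, and any $b$ if $a=1$. The condition on $b$ then becomes the stated condition on $a$. ∎

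## V. Proof of Propositions 1–3

*Proof of Proposition 1.* Assumption 3 bounds $\nabla_u\phi$. The gradient $\nabla_\theta\phi$ is a convex combination of the vectors $\nabla_\theta\log R_\theta(y)_{ij}$, taken over the non-zero entries. For $\theta\in Q$, these vectors are bounded in the first two classes by positivity and compactness. They are bounded in the third class because the mixture weights stay away from zero. In the Gaussian class they are $O(1+y^2)$. ∎

*Proof of Proposition 2.* Take two states, with all transition probabilities equal to $1/2$. Let $\Theta=(-1,1)$ and $V_0=0$. Let the observations be independent and uniform on $\{1,2\}$, within the alphabet $\{1,2,3\}$. In both states put $q_\theta(y)=e^{\ell_y(\theta)}/8$ for $y=1,2$, and give the remaining mass to the letter $3$. Then $V_n=0$ and $\theta_{n+1}=\theta_n+\alpha_n\ell'_{Y_{n+1}}(\theta_n)$.

If $\ell_1=\theta$ and $\ell_2=-\theta$, then $f$ is constant and $\theta_{n+1}=\theta_n\pm\alpha_n$ with independent signs. For $\theta_0=0$ and small $c$, Kolmogorov's inequality gives $P(\Lambda)>0$. The central limit theorem for the tail sums and the zero–one law give the first claim.

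If $\ell_1=\ell_2=-\theta^{2k}$ with $k\ge2$, the recursion is deterministic and $\mu_0=2k/(2k-1)$. For small $\theta_0>0$, we have $\theta_n\asymp\gamma_n^{-1/(2k-2)}$, which is the second claim. ∎

*Proof of Proposition 3.* Put $b=a/(1-a)$, so that $\alpha_n\asymp\gamma_n^{-b}$ and $b(m-1)<(m+3)/3$. Choose an integer $\ell\ge2$ and $\beta>0$ with

$$3\ell\beta<1,\qquad b(m-1)<\big((m+3)\ell-3\big)\beta. \tag{14}$$

Let $k_1(z)=20+z$, $k_2(z)=20-z$ and $f=-g$, where

$$g(w,y_1,y_2,z)=w^{3\ell}+\sum_{i=1}^2k_i(z)\Big(\frac{y_i^3}3-\frac{w^\ell y_i^2}2\Big).$$

The noise will move the iterates between the ridge $y_i=0$, where $w$ decreases, and the nearby valley $y_i=w^\ell$, where $w$ increases and $z$ moves.

Start at a large index $n_0$ with $w=\gamma_{n_0}^{-\beta}$ and $y_1=y_2=z=0$. Time is measured by $\gamma_n$, and the process runs in cycles. A cycle starting at time $t$ uses one index $i$ and the level $\bar w=t^{-\beta}$. The noise acts on $y_i$ only, so the other $y$-coordinate stays zero. There are four phases.

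1. In one step, the noise adds $\alpha_nn^{-2}$ to $y_i$ with probability $1/(1+n^{-2})$. Otherwise it adds $-\alpha_n$, and we declare failure.
2. There is no noise until $w\ge2\bar w$.
3. At each step, the noiseless update $y$ of $y_i$ is replaced by $0$ with probability $\pi_n=\alpha_n\bar w^{3\ell-3}$, and by $y/(1-\pi_n)$ otherwise. The phase ends when $y_i=0$. We declare failure if it lasts longer than $\bar w^{5/2-3\ell}$.
4. There is no noise until $w\le\gamma_n^{-\beta}$.

After a failure the noise is switched off for good. We use $i=1$ until a cycle ends with $z>1/2$, then $i=2$ until a cycle ends with $z<-1/2$, and so on. All noise increments have conditional mean zero.

We analyze a cycle without failure, assuming inductively that it starts with $w=(1+o(1))\bar w$ and $|z|\le3/4$. Put $\rho=y_i/w^\ell$. While $w\asymp\bar w$, $|z|\le1$ and $0\le\rho\le5/4$, one step gives

$$\Delta w=\alpha_n\ell w^{3\ell-1}\big(k_i\rho^2/2-3\big),\qquad\Delta z=(-1)^{i+1}\alpha_nw^{3\ell}\rho^2\big(1/2-\rho/3\big).$$

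Except in phase 1 and at the jump to zero, we also have

$$\Delta\rho=\alpha_nw^\ell\rho\,\big(k_i(1-\rho)+o(1)\big).$$

The last formula uses $\bar w^{3\ell-3}=o(\bar w^\ell)$.

After phase 1, $\rho$ is at least a negative power of $t$. It reaches $3/4$ in time $O(\bar w^{-\ell}\log t)$, during which $w$ changes by $o(\bar w)$. It then stays in $[3/4,5/4]$ until the jump. On this range $k_i\rho^2/2\ge5$, so $w$ increases at a speed comparable to $\bar w^{3\ell-1}$.

Hence phase 2 lasts a time comparable to $\bar w^{2-3\ell}$, which is $o(t)$ by (14). Phase 3 changes $w$ by $o(\bar w)$. Phase 4 also lasts a time comparable to $\bar w^{2-3\ell}$, and it ends with $w=(1+o(1))\gamma_n^{-\beta}$. Over the cycle, $z$ moves monotonically in the chosen direction by an amount comparable to $\bar w^2$. This closes the induction.

In phase 1 the variable $\xi_n$ is bounded. In phase 3, (14) gives

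$$E(|\xi_n|^m|\mathcal F_n)\le C\big(1+\alpha_n^{1-m}\bar w^{(m+3)\ell-3}\big)\le C .$$

The total probability of failure is at most $\sum_{n\ge n_0}(n^{-2}+\exp(-c\gamma_n^{\beta/2}))$, which is below $1/2$ for large $n_0$.

Without failure, the iterates are bounded. Each cycle moves $z$ by an amount comparable to the integral of $t^{-3\ell\beta}$ over that cycle. Since $\int^\infty t^{-3\ell\beta}dt=\infty$, the coordinate $z$ crosses $[-1/2,1/2]$ infinitely often. ∎

## VI. Conclusion

A finite third moment of the score makes recursive maximum likelihood estimation point-convergent, on the stability event, for every exponent $a\in(1/2,1]$. Without any additional moment, $a>5/8$ suffices. Both statements are sharp for analytic gradient search with martingale noise.

Three questions remain open. The first is whether hidden Markov structure permits a lower threshold when $m<3$. The second concerns the boundary cases, namely $a=(m+3)/(4m)$ for $m<3$ and step-sizes such as $n^{-1/2}/\log n$. The third is whether the non-explicit exponent $\kappa_\theta$ in Theorem 2 can always be replaced by $1-1/\mu_\theta$.
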